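# Calibrating the strong coupling across the matching scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matched matrix-element + parton-shower predictions are normally made with one value of $\Lambda_{\rm QCD}$ on both sides of the matching scale. We show that, once two or more jets are matched, this choice leaves a real–virtual mismatch of the same form and order as the one it is meant to remove. The mismatch comes from pairs of soft partons with similar energies and angles, and amounts to one shower-dependent constant per jet. It is cancelled by a fixed ratio of the two $\Lambda$ values, which we compute analytically at leading colour: 0.89 and 0.49 for two variants of the PanGlobal shower, and 1.66 for Apollo. With this ratio, CKKW-L merging reproduces the unitary matrix-element-corrected shower up to a constant normalisation and terms of order $\alpha_s^{3/2}$, uniformly in the matching scale. This extends the cancellation of matching-scale logarithms from $\alpha_s^nL^{2n-1}$ to $\alpha_s^nL^{2n-2}$, with positive weights and without subtractions or loop amplitudes.

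## 1 Introduction

Multijet final states at high-energy colliders are routinely simulated by combining tree-level matrix elements (ME) of several multiplicities with a parton shower (PS) [1–3]. Above a matching scale the matrix elements supply the real emissions, while the shower continues to supply the virtual corrections. Any difference between the two descriptions changes the jet rates, and may be absorbed unnoticed into a tune.

Cooper et al. [4] identified one such difference. If the matrix-element generator (MG) and the shower generator (SG) use different values of $\Lambda_{\rm QCD}$, the cancellation between real and virtual terms fails at next-to-leading logarithmic (NLL) order. Their remedy is to set $\Lambda_{\rm MG}=\Lambda_{\rm SG}$ and to vary the two together. A common coupling remains the standard choice, including in merging with the recent NLL-accurate showers [5, 6].

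With a common coupling, the dependence on the logarithm $L$ of the matching scale cancels in the terms $\alpha_s^nL^{2n}$ and $\alpha_s^nL^{2n-1}$ [1]. Lönnblad and Prestel pointed out that a term $\alpha_s^2L^2$ survives even for an NLL shower [7]. The known remedies change the algorithm. Unitarised merging adds subtraction events of negative weight [7, 8]. Matrix-element corrections evaluate the amplitudes inside the shower [9–11]. NLO merging requires loop amplitudes [12].

In this paper we show that the surviving term, and the whole next-to-next-to-double-logarithmic (NNDL) series $\alpha_s^nL^{2n-2}$ that it starts, can be removed without changing the algorithm. It is enough to replace the condition of [4] by

$$
\frac{\Lambda_{\rm MG}}{\Lambda_{\rm SG}}=\exp\left(-\frac{\kappa}{2\bar b}\right),\qquad \bar b=\frac{11}{6}-\frac{2f}{3},\qquad f=\frac{T_Rn_f}{N_c}. \tag{1}
$$

Here $\kappa$ is the integrated difference between the exact double-soft matrix element and its shower approximation. We calculate it for three showers. We also find that a common coupling spoils the NLL accuracy of these showers, and that unitarised merging has an NNDL error in its jet rates governed by the same constant.

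Several ingredients come from earlier work. Absorbing a soft correction into $\Lambda$ is the idea behind the CMW scheme [13]. Adjusting subleading terms to control a merged inclusive cross section, and the associated $\alpha_s^{3/2}$ counting, are due to Hamilton et al. [14]. Ref. [15] found that mismatched gluon-splitting kernels produce NNDL errors in one-emission matching. Related double-soft integrals appear in [10, 16–18]. To our knowledge, eq. (1), the values of $\kappa$ and the all-order cancellation are new.

We work at leading colour, with CKKW-L merging and transverse-momentum-ordered showers that satisfy the NLL matrix-element criterion of [19]. The results do not cover MLM jet matching or showers with local transverse recoil, such as the Pythia 6 shower used in [4]. The study is entirely analytic.

Section 2 derives the mismatch left by a common coupling. Section 3 gives the calibration and its values. Section 4 compares it with unitarised merging and with corrected showers, and Section 5 concludes. The integrals are evaluated in the Appendix.

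## 2 The Limits of a Common $\alpha_s$ in ME-PS Matched Predictions

We first write the matched prediction as an exact reweighting of a unitary process. We then evaluate the weight and show how it affects observables.

### 2.1 Theoretical background

Consider $e^+e^-\to q\bar q+$ partons at energy $Q$, with massless quarks, $2C_F=C_A=N_c$ and $f$ fixed. We write $\bar\alpha=N_c\alpha_s/2\pi$, so that $\bar\alpha\bar b=b_0\alpha_s$. The shower is ordered in a squared transverse momentum $t$, starting at $t_0\sim Q^2$. After $j$ branchings, its rate for the next one is ${\rm d}\Gamma_j$, which includes a factor $\alpha_s^{\rm SG}(t)$.

For a colour-ordered state with $n$ extra partons, let $B_n$ be the tree-level squared matrix element. Let $S_n$ be its shower approximation, summed over the ordered histories $t_1>\dots>t_n$. Both are taken without couplings, and we define $W_n=B_n/S_n$, with $W_0=1$.

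CKKW-L merging of up to $N$ extra partons [2] proceeds as follows.

1. A history is chosen in proportion to its contribution to $S_n$. The event is kept if $t_n$ exceeds the matching scale $t_c$.
2. Each branching receives a coupling $\alpha_s^{\rm MG}(t_j)$.
3. The event is weighted by the shower's no-branching probabilities, down to $t_c$ if $n<N$ and down to $t_N$ if $n=N$. It is showered from that scale.

Set $m=\min(n,N-1)$, with $t_{n+1}=t_c$ when $n<N$. The cross section for a given history is then

$$
\frac{{\rm d}\sigma}{\sigma_0}=W_n\prod_{j=1}^{n}r_j\,{\rm d}\Gamma_{j-1}\;\prod_{j=0}^{m}\exp\left(-\int_{t_{j+1}}^{t_j}{\rm d}\Gamma_j\right), \tag{2}
$$

where $\sigma_0$ is the Born cross section. For equal running orders on the two sides,

$$
r_j=\frac{\alpha_s^{\rm MG}(t_j)}{\alpha_s^{\rm SG}(t_j)}=1+\bar\alpha(t_j)\,\delta+O(\alpha_s^2),\qquad \delta=\bar b\,\ln\frac{\Lambda_{\rm MG}^2}{\Lambda_{\rm SG}^2}. \tag{3}
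$$

As a reference we take the matrix-element-corrected shower [9]. Its rates are ${\rm d}\hat\Gamma_j=(W_{j+1}/W_j)\,{\rm d}\Gamma_j$ for $j<N$ and $t>t_c$, and ${\rm d}\Gamma_j$ otherwise. It has the same tree-level matrix elements as the matched sample, and its distribution ${\rm d}\hat P$ integrates to one. The part of $\hat P$ that describes branchings above any scale $t\ge t_c$ is independent of $t_c$.

The product of the factors $W_{j+1}/W_j$ telescopes to $W_n$. Dividing eq. (2) by ${\rm d}\hat P$ therefore gives the exact relation

$$
\frac{{\rm d}\sigma}{\sigma_0}=w\,{\rm d}\hat P,\qquad w=\prod_{j=1}^n r_j\,\exp\sum_{j=0}^{m}D_j,\qquad D_j=\int_{t_{j+1}}^{t_j}\big({\rm d}\hat\Gamma_j-{\rm d}\Gamma_j\big). \tag{4}
$$

The prescription of [4] sets every $r_j$ to one. It does not affect the $D_j$.

### 2.2 Size of the mismatch

To evaluate $D_j$ we need one property of the shower. Distances are measured in the Lund diagram, so a large distance $s$ means that some ratio of energies or angles is of order $e^{s}$.

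> **(F)** Average ${\rm d}\hat\Gamma_j-{\rm d}\Gamma_j$ over the azimuth about the emitter when the branching is collinear. The result is of order $\bar\alpha$ per unit of logarithmic phase space. It falls as $e^{-\lambda s}$, for some $\lambda>0$, when the new parton is at a distance $s$ from the hard wide-angle region and from every earlier emission. Near one earlier emission, its dependence on distant emissions falls in the same way.

This is soft and collinear factorisation of tree amplitudes, combined with the requirement that the shower reproduce them for well-separated emissions [19]. PanGlobal and Apollo are constructed to meet that requirement [6, 10, 19, 20]. We take (F) as input. The azimuthal average means that the shower need not include spin correlations.

For $j=0$ only the hard wide-angle region contributes. With $\ell_j=\ln(Q^2/t_j)$,

$$
D_0=\alpha_sc_1+O(\alpha_se^{-\lambda\ell_1})+O(\alpha_s^2), \tag{5}
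$$

where $c_1$ is the finite integral of the matrix element minus the shower for the first emission.

For $j\ge1$, let emission $j$ come from the dipole $(a,b)$, with $a$ the end nearer in angle. Define

$$
s_j=\min\left\{\ln\frac{E_a}{E_j},\ \ln\frac{\theta_{ab}}{\theta_{aj}},\ \ln\frac{t_{j-1}}{t_j},\ \ln\frac{t_j}{t_{j+1}}\right\}. \tag{6}
$$

We set $s_j=0$ if this is negative or if the branching is $g\to q\bar q$. When $s_j$ is large, emission $j$ is an isolated soft-collinear gluon. The integral $D_j$ runs over $t<t_j$, far below all earlier scales. By (F), it receives contributions only where the new parton is close to that gluon, which is the double-soft region.

In this region the exact and shower densities are invariant under a common rescaling of the pair and a common boost along the dipole. Each can be written as $\bar\alpha^2\,{\rm d}\ln k_\perp^2\,{\rm d}y\,{\rm d}\omega$. Here $k_\perp$ and $y$ are an overall transverse momentum and rapidity, and ${\rm d}\omega$ depends only on relative variables. Different choices of $\ln k_\perp^2$ and $y$ differ by functions of the relative variables, so they are related with unit Jacobian. In particular, for each history $h$ we may use those of its own parent gluon.

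The corrected rate multiplies each ${\rm d}\omega_h$ by ${\rm d}\omega_{\rm ME}/{\rm d}\omega_{\rm PS}$, where ${\rm d}\omega_{\rm PS}=\sum_h{\rm d}\omega_h$. Summing over histories at fixed parent gives

$$
D_j=\bar\alpha(t_j)\,\kappa+O(\bar\alpha e^{-\lambda s_j})+O(\bar\alpha^2),\qquad \kappa=\int\big({\rm d}\omega_{\rm ME}-{\rm d}\omega_{\rm PS}\big). \tag{7}
$$

The first error term includes the cost of extending the integral from $t_{j+1}$ down to zero. The second includes the running of the coupling across the pair. The constant $\kappa$ is the same for every $j$, because at leading colour the soft current depends only on the two colour neighbours.

It remains to show that small $s_j$ is rare. We keep $N$ fixed and assume $\alpha_s(t_c)/\alpha_s(Q^2)$ bounded. After $j$ branchings, the total rate per unit $\ell=\ln(Q^2/t)$ is $\bar\alpha$ times the summed rapidity range of the dipoles. That range lies between $\ell$ and $(j+1)\ell$, up to terms of order one. Hence $\ell_j$ has a density bounded by a constant times $\bar\alpha\ell_j$, with a Gaussian tail of width $O(\bar\alpha^{-1/2})$. For $s\gtrsim1$, there are three ways to have $s_j<s$:

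1. The emission is within $s$ of a hard-collinear or wide-angle edge of its dipole, or it produces a quark pair. This is a fraction $O(s/\ell_j)$ of the rate.
2. The preceding or following branching is within $s$ in $\ln t$. This has probability $O(\bar\alpha\ell_js)$.
3. $\ell_j$ is within $s$ of $L=\ln(Q^2/t_c)$. This has probability $O(s\sqrt{\bar\alpha})$.

Averaged over $\ell_j$, each probability is $O(s\sqrt{\bar\alpha})$, uniformly in $L$. The average of $e^{-\lambda s_j}$ over events with a $j$-th emission therefore contributes $O(\sqrt{\bar\alpha})$.

We now insert eqs. (3), (5) and (7) into eq. (4). The $N$-th branching has no accompanying $D_N$, and we give it the shower coupling, $r_N=1$. The result is

$$
w=1+\alpha_sc_1+(\kappa+\delta)\sum_{j=1}^{m}\bar\alpha(t_j)+\varepsilon,\qquad \langle|\varepsilon|\rangle_{\hat P}=O(\alpha_s^{3/2}). \tag{8}
$$

Here and below we drop power corrections of the form $\alpha_s(t_c/Q^2)^\lambda$. At fixed $\alpha_sL^2$, the remainder corresponds to terms $\alpha_s^nL^{2n-3}$ and smaller.

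Equation (4) assumes that every configuration has an ordered history. We take the first emission to cover its phase space, and the Appendix shows that soft-collinear pairs always have such a history. Any remaining unordered configuration contains three close emissions, or a close pair that is hard or at wide angle. These have probabilities of order $\alpha_s^3\ell^2$ and $\alpha_s^2\ell$, so they lie within the remainder.

### 2.3 Examples of the effect on observables

Equation (8) shows that $\kappa$ acts exactly like a mismatch in $\Lambda$. Two examples follow, both for $N\ge2$.

**Total cross section.** Averaging eq. (8) gives

$$
\frac{\sigma}{\sigma_0}=1+\alpha_sc_1+\bar\alpha\,(\kappa+\delta)\,\langle m\rangle+O(\alpha_s^{3/2}). \tag{9}
$$

Only the double-logarithmic value of $\langle m\rangle$ is needed. For $N=2$ it is $1-e^{-\bar\alpha L^2/2}$. Through order $\bar\alpha^{N-1}$ it equals the mean number of emissions, $\cosh(\sqrt{\bar\alpha}L)-1$ [21]. The first logarithm in eq. (9) is thus $\tfrac12\bar\alpha^2(\kappa+\delta)L^2$. For $\delta=0$ this is the term anticipated in [7], now with its coefficient and its continuation to all orders.

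**Jet veto.** Let $\Sigma(t)$ be the normalised probability of no branching above $t$, where $t_c<t\ll Q^2$. Then

$$
\ln\frac{\Sigma}{\hat\Sigma}=\bar\alpha(\kappa+\delta)\big[\langle m\rangle_{t_1<t}-\langle m\rangle\big]=-\tfrac12\bar\alpha^2(\kappa+\delta)\ln^2\frac{Q^2}{t}+\dots \tag{10}
$$

The CMW term in $\ln\hat\Sigma$ is $-\tfrac12\bar\alpha^2(K/N_c)\ln^2(Q^2/t)$, with $K=N_c(67/18-\pi^2/6-10f/9)$ [13]. At this order, merging therefore replaces

$$
K\ \to\ K+N_c(\kappa+\delta). \tag{11}
$$

This is an NLL term. A shower that is NLL accurate on its own loses that accuracy when merged with a common coupling, unless $\kappa=0$. The leading term in eq. (10) does not depend on $t_c$, so varying the matching scale in normalised distributions does not reveal it.

## 3 Calibrating ME-PS Matched Predictions

In this section we cancel the mismatch and give the required settings.

### 3.1 A new prescription

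The third term of eq. (8) vanishes if and only if $\delta=-\kappa$, which is eq. (1). The prescription is:

1. Leave the shower and its no-branching probabilities unchanged.
2. Evaluate the matrix-element couplings at the scales $t_j$, with $\Lambda_{\rm MG}$ given by eq. (1).
3. In the highest-multiplicity sample, keep the shower coupling for the last branching.

For any observable $\mathcal O$ with $|\mathcal O|\le1$, eqs. (4) and (8) then give

$$
\boxed{\ \frac1{\sigma_0}\int\mathcal O\,{\rm d}\sigma=(1+\alpha_sc_1)\int\mathcal O\,{\rm d}\hat P+O(\alpha_s^{3/2})\ } \tag{12}
$$

uniformly in $\mathcal O$ and in $t_c$. The total cross section, and every distribution determined by the branchings above a fixed scale $t\ge t_c$, are therefore independent of the matching scale through NNDL accuracy. The constant $c_1$ drops out on normalising.

Every $r_j$ is positive, so no negative weights arise. If step 3 is omitted, the highest-multiplicity sample is rescaled by $1-\bar\alpha\kappa$, and the cancellation holds through order $\alpha_s^N$. The prescription of [4] is recovered when $N=1$, or when the shower already has the exact double-soft matrix element.

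### 3.2 Values for three showers

We consider PanGlobal with $\beta=0$ [19] and its split-dipole-frame (sdf) variant [10], both without double-soft corrections. We also consider Apollo [6], with the option of global recoil for all branchings. The Appendix gives

$$
\begin{aligned}
\kappa_{\rm PG}&=\frac{\pi^2}{6}+\frac23-\frac{2\pi}{3}-\frac{\ln2}{6}+\frac f3\,(\pi-1-2\ln2),\\
\kappa_{\rm sdf}&=\frac{\pi^2}{6}+1-f,\\
\kappa_{\rm Apollo}&=\frac{\pi^2}{24}-\frac{41}{36}+J-\frac{13f}{18},
\end{aligned} \tag{13}
$$

where $J$ is the integral in eq. (A.12) and satisfies $\frac1{24}-\frac1{60480}\le J\le\frac1{24}$.

| Shower | $\kappa$ | $\Lambda_{\rm MG}/\Lambda_{\rm SG}$ | Shift $N_c\kappa$ of $K$ with a common coupling |
|---|---|---|---|
| PanGlobal | $0.311$ | $0.89$ | $+0.93$ |
| PanGlobal sdf | $1.812$ | $0.49$ | $+5.43$ |
| Apollo | $-1.288$ | $1.66$ | $-3.86$ |

*Table 1: Calibration constants for $N_c=3$ and $n_f=5$. For comparison, $K=3.45$.*

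The required ratio depends strongly on the shower. For the sdf variant, a common coupling is equivalent to a factor-two mismatch in $\Lambda$, as large as the variations studied in [4]. For two of the three showers the shift of $K$ exceeds $K$ itself. At $\alpha_s=0.15$, the weight error per jet, $\bar\alpha\kappa$, is $+2\%$, $+13\%$ and $-9\%$ respectively.

### 3.3 Behaviour under tuning and scale variations

A common rescaling of both $\Lambda$ values leaves $\delta$ unchanged. The correlated variations recommended in [4] therefore remain valid, provided they are made about the ratio in eq. (1). To the accuracy of eq. (12), the matched prediction then responds as the unitary shower does. A value of $\Lambda_{\rm SG}$ fitted in one calculation can be used in the other.

Without calibration, eq. (11) is equivalent to multiplying $\Lambda$ by $e^{\kappa/2\bar b}$. A fit to the jet-veto probability would, at that order, be biased by the inverse factor.

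The argument also applies to colour-singlet production in hadron collisions, without multiple interactions, provided (F) holds. The CKKW-L weight contains the same parton-density ratios as the backward evolution [7], so eq. (4) is unchanged. These ratios tend to one for soft emissions. Thus $\kappa$ is unchanged whenever the soft limits of the kernels and maps are those used here, while $c_1$ now depends on the Born kinematics.

## 4 Comparisons with Other Merging Methods

The unitarised method UMEPS [7] preserves the total cross section exactly. Its cross section for at least $j$ branchings is the $j$-parton matrix element, weighted by the shower's no-branching probabilities down to $t_j$ only. The division that led to eq. (4) shows that it differs from the reference by a factor $\exp\sum_{i<j}D_i$. Equations (5) and (7) then give the second row of Table 2.

| Method | $\sigma/\sigma_0$ | $\sigma_{\ge j}/(\sigma_0\hat P_{\ge j})$ | Negative weights |
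|---|---|---|---|
| CKKW-L, common coupling | $1+\alpha_sc_1+\bar\alpha\kappa\langle m\rangle$ | $1+\alpha_sc_1+\bar\alpha\kappa\langle m\rangle_{n\ge j}$ | no |
| UMEPS, common coupling | $1$ | $1+\alpha_sc_1+(j-1)\bar\alpha\kappa$ | yes |
| CKKW-L, calibrated | $1+\alpha_sc_1$ | $1+\alpha_sc_1$ | no |

*Table 2: Total and inclusive jet cross sections for $1\le j\le N$ and $\alpha_sL^2\sim1$, up to $O(\alpha_s^{3/2})$.*

UMEPS removes the dependence on $t_c$, but its ratios of successive jet rates still differ from the reference by $1+\bar\alpha\kappa$. No overall normalisation can absorb this. Of the three methods, only the calibrated one agrees with the reference at NNDL accuracy. The $\kappa$ term in UMEPS can likewise be removed, by applying eq. (1) to all but the last branching of each sample.

The reference is the appropriate standard for a physical reason. The CMW coupling is the rate for a soft gluon *summed over its later branchings*. In $\hat P$, correcting the pair distribution leaves that sum unchanged. In an uncalibrated merged sample, the excess $\bar\alpha\kappa$ of pairs is added on top of it. The calibration supplies the missing virtual term.

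Showers with a corrected hardest emission have been shown to reach NNDL accuracy for event shapes [15]. With double-soft corrections added, numerical tests show the same for subjet multiplicities [10]. By eq. (12), the calibrated sample shares whatever NNDL accuracy $\hat P$ has, while using the amplitudes only in ordinary tree-level event samples.

## 5 Conclusions

Equal couplings in the matrix element and the shower do not make the real and virtual corrections consistent once two or more jets are matched. For showers satisfying (F), the leading remaining mismatch is a single constant per jet, and eq. (1) cancels it to all orders. Tree-level merging with positive weights then gains one logarithmic order in its independence of the matching scale. It also no longer shifts the CMW constant of the shower.

We have computed the constant for three showers. For any other shower in this class, only its own double-soft integral is needed. Subleading-colour terms are not included. Neither are the $O(\alpha_s^{3/2})$ terms from hard-collinear and wide-angle pairs, whose size at collider energies will have to be determined by a numerical study.

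## A Appendix

### A.1 The double-soft matrix element

Consider soft partons 1 and 2 in the colour order $(a,1,2,b)$. Let $p^+=2p\cdot p_b/\sqrt{s_{ab}}$ and $p^-=2p\cdot p_a/\sqrt{s_{ab}}$, and write transverse momenta $k_i$ as complex numbers. With $P=p_1+p_2$, define

$$
M^2=P^+P^-,\qquad \mu=\frac{s_{12}}{M^2},\qquad u=\frac{p_1^-}{P^-},\qquad z=\frac{p_1^+}{P^+},\qquad v=1-z .
$$

A single soft gluon has density $\bar\alpha[{\rm d}k]/|k|^2$, where $[{\rm d}k]={\rm d}^2k\,{\rm d}y/\pi$. For the pair,

$$
[{\rm d}k_1][{\rm d}k_2]=M^4\,{\rm d}\ln M^2\,{\rm d}y\,{\rm d}\mu\,\frac{{\rm d}\Omega}{4\pi},
$$

where $\Omega$ is the direction $\mathbf n$ of parton 1 in the pair rest frame. The colour-ordered double-soft factors [22] give ${\rm d}\omega_{\rm ME}=(F_g+F_q)\,{\rm d}\mu\,{\rm d}\Omega/4\pi$, with

$$
F_g=\frac1{2uv}+\frac1{2\mu}\left[\frac{1+u+v}{uv}-4\right]+\frac{(u-z)^2}{2\mu^2},\qquad F_q=f\,\frac{\mu-(u-z)^2}{\mu^2}. \tag{A.1}
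$$

We subtract a common density ${\rm d}\omega_0$ from the matrix element and from the shower. It is the strongly ordered expression $s_{ab}/(s_{a1}s_{12}s_{2b})$, which corresponds to $F_0=1/(\mu uv)$. We regulate the collinear limit by $|\xi|>\eta$, where

$$
1+\xi=\frac{k_2/p_2^+}{k_1/p_1^+}. \tag{A.2}
$$

With $\nu=1-\mu$,

$$
F_g-F_0=\frac{u+v-\nu}{2\mu uv}-\frac2\mu+\frac{(u-z)^2}{2\mu^2}. \tag{A.3}
$$

In the pair rest frame, $u=\frac12(1-\mathbf n\cdot\mathbf n_a)$, $z=\frac12(1-\mathbf n\cdot\mathbf n_b)$ and $\mu=\frac12(1-\mathbf n_a\cdot\mathbf n_b)$. Hence $\langle(u-z)^2\rangle=\mu/3$. For the first term we use

$$
\frac{u+v-\nu}{uv}=\frac1{2u}\left[1-\frac{\nu-u}{v}\right]+(u\leftrightarrow v).
$$

The average of $1/v$ over the azimuth about $\mathbf n_a$ is $1/|\nu-u|$. Each of the two terms therefore averages to $\int_\nu^1{\rm d}u/u=-\ln\nu$, and

$$
\langle F_g+F_q-F_0\rangle=-\frac{\ln(1-\mu)}{\mu}-\frac{\bar b}{\mu}. \tag{A.4}
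$$

The first term integrates to $\pi^2/6$.

At small $\mu$ and fixed $z$, the azimuthal average of $F_g+F_q-F_0$ tends to $\gamma(z)/\mu$, where

$$
\gamma=-2+z\bar z+f(1-2z\bar z),\qquad \bar z=1-z,\qquad \int_0^1\gamma\,{\rm d}z=-\bar b .
$$

In this limit the cut reads $\mu>z\bar z\eta^2$. Since $\int_0^1\gamma\ln(z\bar z)\,{\rm d}z=67/18-13f/9$, we obtain

$$
\int_{|\xi|>\eta}({\rm d}\omega_{\rm ME}-{\rm d}\omega_0)=\kappa_{\rm ME}-\bar b\ln\frac1{\eta^2},\qquad \kappa_{\rm ME}=\frac{\pi^2}6-\frac{67}{18}+\frac{13f}9 . \tag{A.5}
$$

### A.2 The shower integral

The shower first emits a gluon $\tilde g$, close in angle to $a$. It then produces either parton 2 from the dipole $(\tilde g,b)$ or parton 1 from the dipole $(a,\tilde g)$. We compare these two contributions with the halves $|k_2|<|k_1|$ and $|k_1|<|k_2|$ of ${\rm d}\omega_0$. Each difference has the form $I-\frac12\bar b\ln(1/\eta^2)$, so

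$$
\kappa=\kappa_{\rm ME}-I_b-I_a . \tag{A.6}
$$

On the dipole $(\tilde g,b)$, all three showers keep the direction of the emitter and give a fraction $x$ of its plus-momentum to parton 2. With $\bar x=1-x$, this means $k_1=\bar x\tilde k$ and $k_2=x\tilde k(1+\xi)$. The shower density has the form

$$
{\rm d}x\,\frac{{\rm d}^2\xi}{\pi|\xi|^2}\left[\frac1x+g(|\xi|^2)\,R(x)\right]\theta\big(1-x^2h(x)|\xi|^2\big). \tag{A.7}
$$

Here $R$ is the non-soft part of the kernel and $g$ is its partition function, with $g(0)=1$. The step function imposes the ordering, with $h\le1$ and $h(0)=1$.

If $|k_2|<|k_1|$, then $x|\xi|\le x|1+\xi|+x<1$, so this history is ordered. The corresponding inequality holds on the other dipole when $|k_1|<|k_2|$. Every soft-collinear pair therefore has an ordered history.

In terms of $\rho=|k_2/k_1|$, the subtraction is ${\rm d}\omega_0=({\rm d}\rho/\rho)\,{\rm d}^2\xi/(\pi|\xi|^2)$. A soft cut $\rho>\epsilon$ becomes $x>\epsilon/|1+\xi|$ as $\epsilon\to0$. For $R=0$ and $h=1$, the difference at fixed $\xi$ is

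$$
\int_{\epsilon/|1+\xi|}^{\min(1,\,1/|\xi|)}\frac{{\rm d}x}x-\int_\epsilon^1\frac{{\rm d}\rho}\rho=\ln|1+\xi|-\ln\max(1,|\xi|).
$$

This is absolutely integrable, and its azimuthal average vanishes by Jensen's formula. The terms due to $h$ and $R$ are obtained by integrating over $\tau=|\xi|^2$ at fixed $x$. Using $\int_0^1R\,{\rm d}x=-\bar b/2$, the finite part is

$$
I=\int_0^1{\rm d}x\left[-\frac{\ln h}{x}+R(x)\,G\!\left(\frac1{x^2h}\right)\right],\qquad G(T)=\lim_{\eta\to0}\left[\int_{\eta^2}^T\frac{{\rm d}\tau}\tau\,g(\tau)+\ln\eta^2\right]. \tag{A.8}
$$

For $g=1$ we have $G=\ln T$. For $g=1/(1+\tau)$ we have $G=\ln[T/(1+T)]$.

### A.3 PanGlobal

The ordering variable is the transverse momentum relative to the dipole, so $h=1$. The kernels of [19] give

$$
R=\frac{\bar x^3-1}{2x}+f\bar x^2 .
$$

The two dipoles are related by the reflection $a\leftrightarrow b$, $1\leftrightarrow2$, which takes $\xi$ to its complex conjugate. Equation (A.8) thus applies to both.

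In the sdf variant each dipole is partitioned in its rest frame, and $g=1$ for both. In the standard variant the partition is made in the event frame. Then $g=1$ on $(\tilde g,b)$, while on $(a,\tilde g)$

$$
g=\frac{\theta_{1a}^2}{\theta_{1a}^2+\theta_{12}^2}=\frac1{1+\tau}.
$$

The two required integrals are

$$
\begin{aligned}
-2\int_0^1R\ln x\,{\rm d}x&=-\frac{85}{36}+\frac{11f}9,\\
-\int_0^1R\ln(1+x^2)\,{\rm d}x&=-\frac{73}{36}+\frac{2\pi}3+\frac{\ln2}6+f\left(\frac59-\frac\pi3+\frac{2\ln2}3\right).
\end{aligned} \tag{A.9}
$$

For the sdf variant, $I_a$ and $I_b$ both equal the first line. For the standard variant, $I_b$ is the first line and $I_a$ is the second. Equation (A.6) then gives the first two results in eq. (13).

### A.4 Apollo

Let $i$ be the emitter, $k$ its colour partner, and $j$ the emitted parton, which is colour-connected to $k$. In our limit $x$ is the energy fraction of $j$, and the ordering variable is $t=x\,s_{ij}$. The rate from one dipole end of a gluon is [6]

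$$
\bar\alpha\,\frac{{\rm d}s_{ij}}{s_{ij}}\,{\rm d}x\,\frac{{\rm d}\phi}{2\pi}\left[\frac{\bar x}x\,\frac{\theta_{ik}^2}{\theta_{ij}^2+\theta_{jk}^2}+R_s\right],\qquad R_s=\frac{x\bar x}2+\frac f2(1-2x\bar x). \tag{A.10}
$$

For a soft emission from a harder parton, only the first term contributes.

On $(\tilde g,b)$ the angular factor tends to one. This is eq. (A.7) with $g=1$, $h=\bar x$ and $R=R_s-1$. Since $-\int_0^1R_s\ln(x^2\bar x)\,{\rm d}x=5/24+13f/12$,

$$
I_b=\frac{\pi^2}6-3+\frac5{24}+\frac{13f}{12}. \tag{A.11}
$$

On $(a,\tilde g)$, the $R_s$ term again contributes $5/24+13f/12$. The soft term is shared between two emitters. The share of $a$ leaves $\tilde g$ unchanged and is ordered by $|k_1|<|k_2|$, so it cancels exactly against the same share of ${\rm d}\omega_0$.

For the share of $\tilde g$, define $1+\chi=1/(1+\xi)$, so that $|\chi|=\theta_{12}/\theta_{2a}$. The difference from ${\rm d}\omega_0$ is

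$$
\int_{|\chi|>\eta}\frac{{\rm d}^2\chi}{\pi|\chi|^2\,(|1+\chi|^2+|\chi|^2)}\left[\int_\epsilon^1{\rm d}x\,\frac{\bar x}x\,\theta(1-x^2\bar x|\chi|^2)-\ln\frac1\epsilon+\ln|1+\chi|\right].
$$

For the last term we return to the variable $\xi$ and apply Jensen's formula:

$$
-\frac12\int_1^\infty\frac{{\rm d}\tau\,\ln\tau}{\tau(1+\tau)}=-\frac{\pi^2}{24}.
$$

For the other two terms, the azimuthal average of $1/(|1+\chi|^2+|\chi|^2)$ is $(1+4|\chi|^4)^{-1/2}$. As $\eta\to0$,

$$
\int_{\eta^2}^T\frac{{\rm d}\tau}{\tau\sqrt{1+4\tau^2}}=\ln\frac1{\eta^2}-\operatorname{arsinh}\frac1{2T}.
$$

Setting $T=1/(x^2\bar x)$, these two terms give $-\ln(1/\eta^2)-J$, where

$$
J=\int_0^1{\rm d}x\,\frac{\bar x}x\,\operatorname{arsinh}\frac{x^2\bar x}2 . \tag{A.12}
$$

The bounds on $J$ quoted in Section 3.2 follow from $y-y^3/6\le\operatorname{arsinh}y\le y$. Altogether,

$$
I_a=-\frac{\pi^2}{24}-J+\frac5{24}+\frac{13f}{12}, \tag{A.13}
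$$

and eq. (A.6) gives the last result in eq. (13). For all three showers the coefficient of $\ln(1/\eta^2)$ is $-\bar b$, as required to cancel that in eq. (A.5).
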